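\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\tE}{\widetilde{\mathrm{E}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\mathsf{T}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\val}{val}

\title{Solving Stochastic Games Exactly by Counting Monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hansen, Kouck\'y, Lauritzen, Miltersen and Tsigaridas proved that
discounted, recursive and undiscounted stochastic games with a constant
number of positions can be solved exactly in polynomial time. We give a
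short proof of their theorem, including its assertions about strategies.
The required bounds on the values all come from one fact of linear
algebra: any $s+1$ rational functions of $s$ variables satisfy a
polynomial relation.
\end{abstract}

\section{Introduction}

A finite \emph{stochastic game} is a zero-sum game that two players play
in rounds on positions $1,\dots,N$. In position $k$, Player~I picks one
of $m_k$ actions and, at the same time, Player~II picks one of $n_k$
actions. If they pick $i$ and $j$, then Player~I collects the reward
$a^k_{ij}$, and play either moves to position $l$, with probability
$p^{kl}_{ij}$, or stops, with probability
$s^k_{ij}=1-\sum_l p^{kl}_{ij}$. A strategy may randomize and may depend
on all earlier positions and actions. It is \emph{stationary} if it looks
only at the current position. Three payoff conventions are classical.

{\it Shapley games.} All $s^k_{ij}$ are positive, and the payoff is the
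sum of the rewards. Shapley \cite{Shapley} proved that each starting
position has a value and that there are optimal stationary strategies.

{\it Gillette games.} All $s^k_{ij}$ are zero, and the payoff is the
lower limit of the average reward \cite{Gillette}. The existence of
values is due to Mertens and Neyman \cite{MN}.

{\it Everett games.} All $a^k_{ij}$ are zero. Stopping after actions
$i,j$ in position $k$ pays a given amount $b^k_{ij}$, and never stopping
pays zero. Everett \cite{Everett} proved that values exist and that
stationary strategies guarantee them up to any $\epsilon>0$. Such
strategies are called \emph{$\epsilon$-optimal}.

\subsubsection*{Our Results}

A game with rational data may have irrational values. Exact answers are
therefore given in \emph{isolating interval encoding}, which names a real
algebraic number by a square-free integer polynomial and a rational
interval containing that root and no other. We give a new proof of the
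main theorem of Hansen, Kouck\'y, Lauritzen, Miltersen and Tsigaridas
\cite{HKLMT}.

\medskip
{\bf Theorem.} {\em Fix $N$. For games with $N$ positions and rational
data, the following can be computed.
\begin{enumerate}[(a)]
\item The value vector of a Shapley, Everett or Gillette game, in
isolating interval encoding, in polynomial time.
\item An optimal stationary strategy of a Shapley game, in isolating
interval encoding, in polynomial time.
\item An $\epsilon$-optimal stationary strategy of a Shapley or Everett
game, with dyadic rational probabilities, in time polynomial in the size
of the game and $\log(1/\epsilon)$.
\end{enumerate}}

The main difficulty is to show that the values are algebraic numbers of
polynomial degree and bitsize. The original proof does this separately
for each type of game. It uses deformations and $u$-resultants for
Shapley games, and quantifier elimination and sampling for the other two
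types. Its strategies for Everett games require a further recursion over
algebraic numbers and an imported rounding lemma.

The simplest earlier proof of (a) that we know is by Oliu-Barton
\cite{OB}. It rests on a theorem of Attia and Oliu-Barton \cite{AOB},
which characterizes each value through an auxiliary matrix game with one
determinant for each pair of pure stationary strategies. That proof
concerns values only. For Everett games, Miltersen \cite{Miltersen}
recovers whole families of near-optimal strategies from the exact values,
for any $N$. He uses linear programming over number fields, an ordering
of the positions of equal value, and the forest formula for Markov
chains. Asadi, Chatterjee, Ibsen-Jensen and Totzke \cite{ACIT}
approximate values in polynomial time even for unbounded $N$, by
combining Oliu-Barton's bound on the discount rate with a much more
elaborate search.

Our proof needs no elimination theory, auxiliary matrix game, number
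field arithmetic or perturbation theory of Markov chains. The idea is to
read Shapley's equation $u=T_\lambda(u)$, for the discount rate
$\lambda$, backwards. \emph{Every} vector $u$ solves the equation once we
add the bonus $r=u-T_\lambda(u)$ to the rewards, and this bonus is a
piecewise rational function of $(\lambda,u)$. For any rational function
$f$, the $N+2$ quantities $f(u),\lambda,r_1,\dots,r_N$ depend on only
$N+1$ parameters. Counting monomials then shows that they satisfy a small
polynomial relation. Sending $r_N,\dots,r_1,\lambda$ to zero leaves a
small equation for $f(v)$, where $v$ is the value vector. This one
argument covers all three types of games. As $f$ is arbitrary, it also
covers the probabilities in optimal strategies and the gaps between
values. The price is speed: our dependence on $N$ is worse than that of
\cite{OB,Miltersen}.

As far as we know, this way of bounding the values is new. Its
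ingredients, and the other steps, have the following sources. The count
is the textbook weak form of Perron's theorem on algebraic dependence
\cite{Perron}, and Wooley \cite{Wooley} used relations of this kind to
count nonsingular solutions of congruences. Keeping the lowest-order
coefficient in a limit is a standard device, found in both \cite{HKLMT}
and \cite{OB}. Trapping discounted values between dyadic numbers follows
\cite{OB}. Our bisection is that of Dang, Qi and Ye \cite{DQY}, and the
reduction of Shapley games to it is due to Etessami, Papadimitriou,
Rubinstein and Yannakakis \cite{EPRY}. In (c) we discount only at
positions of positive value, as Thuijsman and Vrieze do \cite{TV}, and
verify Everett's criterion for the rounded strategy. The quadratic change
of values used there appears in \cite[Lemma~9]{Miltersen}, and convex
changes of values absorb rounding errors in \cite{AC,ACIT}.

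We use without proof the theorems of Shapley and of Mertens and Neyman,
rational linear programming in polynomial time, and the standard
reconstruction of an algebraic number from its digits. Both \cite{HKLMT}
and \cite{OB} use these too.

\subsubsection*{Structure of the paper}

Section~\ref{sec-pre} fixes notation and states the cited results.
Section~\ref{sec-alg} derives (a), (b) and (c) from a single statement
about bounds, Theorem~\ref{thm-bounds}. Section~\ref{sec-bounds} proves
that statement, using only Section~\ref{sec-pre}.

\section{Preliminaries}
\label{sec-pre}

Throughout, $N$ is fixed and $\norm{\cdot}$ is the maximum norm. When an
error $\epsilon$ or $2^{-d}$ is prescribed, we count $\log(1/\epsilon)$
or $d$ as part of the input length. \emph{Polynomially bounded} means
bounded by a polynomial in the input length that depends only on $N$. Our
algorithms have these polynomials built in. All games below have $N+O(1)$
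positions, and all polynomials have at most $N+O(1)$ variables.

The \emph{length} $\abs{g}$ of an integer polynomial $g$ is the sum of
the absolute values of its coefficients, so $\abs{gh}\le\abs{g}\abs{h}$.
We call $g$ \emph{short} if its degree and the bitsize of $\abs{g}$ are
polynomially bounded. A \emph{short fraction} is a quotient $g/h$ of
short polynomials. It is \emph{defined at} $y$ if $h(y)\ne0$.

\subsubsection*{Parameterized Matrix Games}

For a real matrix $A$, let $\Delta$ be the simplex of probability
distributions on its rows, and put
\[
\val A=\max\{z \mid x\in\Delta,\ x^\tr A\ge z\one^\tr\},
\qquad
X(A)=\{x\in\Delta\mid x^\tr A\ge0\}.
\]
Thus $X(A)\ne\emptyset$ if and only if $\val A\ge0$. The value is
monotone in the entries, and it moves by at most $\delta$ if each entry
does. For rational $A$ it is computable in polynomial time
\cite{Khachiyan}.

A \emph{short matrix} has polynomially many entries, each a short
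polynomial divided by a positive integer of polynomial bitsize.

\begin{lemma}\label{lem-cramer}
Let $A$ be a short matrix and $y$ a real point. Then $\val A(y)$, and
each coordinate of each vertex of $X(A(y))$, equals $f(y)$ for some short
fraction $f$ defined at $y$. The fraction may depend on $y$, but the
bounds on its degree and length do not.
\end{lemma}
\begin{proof}
The feasible region of the program for $\val A(y)$ contains no line, so
the optimum is attained at a vertex. In both cases, then, the number is a
coordinate of the solution of a nonsingular square system of tight
constraints. Clear denominators and apply Cramer's rule. A $q\times q$
determinant whose entries have degree at most $L$ and length at most
$2^L$ has degree at most $qL$ and length at most $q!\,2^{qL}$.
\end{proof}

\subsubsection*{Shapley and Everett games}

\begin{theorem}[Shapley \cite{Shapley}]\label{thm-shapley}
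The value vector of a Shapley game is the unique $v$ such that
$v_k=\val\bigl(a^k_{ij}+\sum_l p^{kl}_{ij}v_l\bigr)_{ij}$ for all $k$. A
stationary strategy that is optimal in each of these matrix games is
optimal from every starting position.
\end{theorem}

We recall two standard conversions. A Shapley game becomes an Everett
game if we drop the rewards and put $b^k_{ij}=a^k_{ij}/s^k_{ij}$, since
the expected payment in each round is unchanged \cite{Everett}.

Next, take an Everett game. Dividing all payoffs by an integer of
polynomial bitsize only rescales the values and $\epsilon$, so assume
$\abs{b^k_{ij}}\le1$. Add two absorbing positions, with one action per
player and with recurring rewards $1$ and $-1$. Replace stopping with
payoff $b$ by moving to these positions with probabilities $(1+b)/2$ and
$(1-b)/2$. The result is a Gillette game, which we call the
\emph{absorbing form}.

Both conversions preserve the expected payoff of every pair of
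strategies. The two classes are also closed under exchanging the players
and negating the payoffs, so we need only compute strategies for
Player~I.

\subsubsection*{Gillette Games}

Let $\Gamma$ be a Gillette game with $n$ positions and rewards scaled to
$[-1,1]$. For $0\le\lambda\le1$ and $u\in\RR^n$, define
\[
A^k_\lambda(u)=\Bigl(\lambda a^k_{ij}+(1-\lambda)\sum_l
p^{kl}_{ij}u_l\Bigr)_{ij},
\qquad
T_\lambda(u)=\bigl(\val A^1_\lambda(u),\dots,\val A^n_\lambda(u)\bigr).
\]
Each $A^k_\lambda(u)$ is a short matrix in the variables $(\lambda,u)$,
and $T_\lambda(u)$ is continuous in $(\lambda,u)$. The map $T_\lambda$ is
monotone, sends $[-1,1]^n$ into itself, and has Lipschitz constant at
most $1-\lambda$. Hence, for $\lambda>0$ and $r\in\RR^n$, the equation
$u=T_\lambda(u)+r$ has a unique solution $v(\lambda,r)$. The triangle
inequality gives
\begin{equation}\label{eq-residual}
\norm{u-v(\lambda,r)}\le\norm{u-T_\lambda(u)-r}/\lambda
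\qquad\text{for all }u\in\RR^n.
\end{equation}
Taking $u=v(\lambda_0,r_0)$ shows that $v(\lambda,r)$ is continuous at
every $(\lambda_0,r_0)$ with $\lambda_0>0$.

Write $v(\lambda)=v(\lambda,0)\in[-1,1]^n$. By Theorem~\ref{thm-shapley},
this is the value vector of the Shapley game $\Gamma_\lambda$ with
rewards $\lambda a^k_{ij}$ and transition probabilities
$(1-\lambda)p^{kl}_{ij}$.

\begin{theorem}[Mertens and Neyman \cite{MN}]\label{thm-mn}
The game $\Gamma$ has a value vector $v$, and
$v=\lim_{\lambda\to0+}v(\lambda)$.
\end{theorem}

By continuity, $v_k=\val A^k_0(v)$ for all $k$. If $\Gamma$ is the
absorbing form of a Shapley game, then $A^1_0(v),\dots,A^N_0(v)$ are
exactly the matrices of Theorem~\ref{thm-shapley}.

\subsubsection*{Real Algebraic Numbers}

A \emph{short number} is a real root of a nonzero short polynomial in one
variable. A number determined by the input is \emph{approximable} if,
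given $d$, we can compute a rational within $2^{-d}$ of it in polynomial
time.

A nonzero root $\alpha$ of a nonzero $g\in\ZZ[z]$ satisfies Cauchy's
bound $\abs{\alpha}\ge1/\abs{g}$. Hence \emph{the sign of a short
approximable number can be found in polynomial time}.

\begin{theorem}[Kannan, Lenstra and Lov\'asz \cite{KLL}]\label{thm-kll}
There is an absolute constant $C$ with the following property. Suppose
that the primitive integer minimal polynomial of $\alpha$ has degree at
most $D$ and coefficients of magnitude at most $H$. Given $D$, $H$ and a
rational within $2^{-C(D^2+D\log_2H)}$ of $\alpha$, that polynomial can
be computed in time polynomial in $D$, $\log H$ and the bitsize of the
rational.
\end{theorem}

An integer factor of $g$ has length at most $2^{\deg g}\abs{g}$
\cite{Mignotte}. Distinct roots of a square-free $g$ of degree $D$ are at
least $D^{-(D+2)/2}\abs{g}^{1-D}$ apart \cite{Mahler}. So the minimal
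polynomial of a short number is short, and polynomially many digits
isolate the root. Hence \emph{an isolating interval encoding of a short
approximable number can be found in polynomial time}.

\section{Algorithms}
\label{sec-alg}

From now on $\Gamma$ is a Gillette game as above, with value vector $v$.
Shapley and Everett games enter through their absorbing forms. The
algorithms rely on the following bounds, proved in
Section~\ref{sec-bounds}.

\begin{theorem}\label{thm-bounds}\leavevmode
\begin{enumerate}[(i)]
\item If $f$ is a short fraction defined at $v$, then $f(v)$ is a short
number.
\item There is a polynomially bounded integer $c\ge1$ such that
$\norm{v(\lambda)-v}\le2^{-d}$ for all integers $d\ge1$ and all
$0<\lambda\le2^{-cd}$. The number $c$ does not depend on $d$.
\end{enumerate}
\end{theorem}

\subsubsection*{Recursive bisection}

For $y^-\le y^+$ in $\ZZ^n$, the \emph{box} $[y^-,y^+]$ consists of the
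integer points $y$ with $y^-\le y\le y^+$.

\begin{lemma}[Dang, Qi and Ye \cite{DQY}]\label{lem-bisect}
Let $F$ be a monotone map from a box $[y^-,y^+]\subset\ZZ^n$ to itself,
where each side has at most $2^K$ points. A fixed point of $F$ can be
found with fewer than $(K+2)^n$ evaluations of $F$.
\end{lemma}
\begin{proof}
For $n=0$ there is nothing to do. Otherwise, freeze the last coordinate
at the middle of its range, and recursively find a fixed point of the
induced map on the other coordinates. This gives a point $y$ that agrees
with $F(y)$ except perhaps in the last coordinate. If $F(y)=y$, stop. If
$F(y)_n>y_n$, then $F(y)\ge y$, so by monotonicity $F$ maps $[F(y),y^+]$
to itself. If $F(y)_n<y_n$, the same holds for $[y^-,F(y)]$. Repeat with
the smaller box, whose last side has at most half as many points. There
are at most $K+1$ rounds, each with at most $(K+2)^{n-1}$ evaluations.
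\end{proof}

\subsubsection*{Computing values}

\begin{proof}[Proof of part (a)]
Each $v_k$ is short by Theorem~\ref{thm-bounds}(i), so it remains to show
that it is approximable. Given $d$, put $\lambda=2^{-cd}$ and
$\mu=2^{-d}\lambda$. Rounding each coordinate of $T_\lambda$ down to a
multiple of $\mu$ gives a monotone map from the grid
$\mu\ZZ^n\cap[-1,1]^n$ to itself. One evaluation of this map solves $n$
rational matrix games of polynomial size. In polynomial time,
Lemma~\ref{lem-bisect} thus yields a grid point $u$ with
$\norm{u-T_\lambda(u)}\le\mu$. By \eqref{eq-residual} and
Theorem~\ref{thm-bounds}(ii), $\norm{u-v}\le2^{1-d}$.
\end{proof}

\subsubsection*{Computing optimal strategies}

By Theorem~\ref{thm-shapley}, part (b) follows from the next proposition.

\begin{proposition}\label{prop-optimal}
For each $k$, Player~I has an optimal strategy in $A^k_0(v)$ whose
entries are short and approximable.
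\end{proposition}
\begin{proof}
Let $B(u)$ be any given short matrix with entries affine in $u$. The
number $\val B(v)$ is short by Lemma~\ref{lem-cramer} and
Theorem~\ref{thm-bounds}(i), and it is approximable because $v$ is. By
finding its sign, we can test in polynomial time whether $X(B(v))$ is
empty.

Start with $B(u)=\bigl[\,A^k_0(u)-u_k\one\one^\tr\ \big|\ I\,\bigr]$, so
that $X(B(v))$ is the nonempty set of optimal strategies. Go through the
initial columns $B_j$ once, and append $-B_j$ to $B$ whenever this leaves
$X(B(v))$ nonempty. On the final set, $x^\tr B_j(v)$ vanishes identically
if $-B_j$ was appended, and is everywhere positive otherwise. Because the
columns of $I$ express $x\ge0$, the final set is described by linear
equations and strict inequalities alone. It is therefore open in an
affine space. It is also compact and nonempty, so it is a single point
$x$.

This point is a vertex of $X(B(v))$, so its entries are short, again by
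Lemma~\ref{lem-cramer} and Theorem~\ref{thm-bounds}(i). For rational
$\theta$, temporarily appending the column $e_i-\theta\one$, where $e_i$
is the $i$th unit vector, tests whether $x_i\ge\theta$. Binary search on
$\theta$ shows that $x_i$ is approximable.
\end{proof}

\subsubsection*{Computing $\epsilon$-optimal strategies}

Let $\Gamma$ be the absorbing form of a Shapley or Everett game. A small
loss in each round could add up without bound, so rounding needs care. At
positions of positive value, a discounted optimal strategy has a strict
gain that pays for the rounding. At the other positions, rounding costs
something only when the value changes, and a strictly convex function of
the value gains on exactly those moves.

\begin{proof}[Proof of part (c)]
It suffices to find a $2\epsilon$-optimal strategy when $\epsilon\le1/4$
is a power of two. The numbers $v_k$ and $v_k-v_l$ are short by
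Theorem~\ref{thm-bounds}(i). Cauchy's bound therefore gives a power of
two $\gamma\le1/2$, of polynomial bitsize, such that distinct numbers
among $0,v_1,\dots,v_n$ differ by at least $2\gamma$. Put
\[
\delta=\epsilon\gamma^2/4,\qquad \lambda=\delta^c,\qquad
\eta=\lambda\delta/2,\qquad S=\{k\le N\mid v_k>0\}.
\]
By Theorem~\ref{thm-bounds}(ii), $\norm{v(\lambda)-v}\le\delta$.

\smallskip
\emph{The strategy.} For $k\in S$, let $x^k$ be optimal in
$A^k_\lambda(v(\lambda))=(1-\lambda)A^k_0(v(\lambda))$. For the other
$k\le N$, let $x^k$ be optimal in $A^k_0(v)$.
Proposition~\ref{prop-optimal}, applied to the absorbing form of
$\Gamma_\lambda$ and to $\Gamma$, provides these with short approximable
entries. So we can recognize the zero entries, and the others are at
least some known $\beta>0$ of polynomial bitsize.

Keep the zeros of $x^k$. Replace all its other entries but one by dyadic
numbers within $\eta\beta/(2m_k)$, and choose the remaining entry to make
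the sum $1$. Each nonzero entry moves by at most $\eta\beta/2$ and stays
at least $\beta/2$. We output the resulting dyadic strategy $\tilde x$,
which satisfies
\begin{equation}\label{eq-round}
\abs{\tilde x^k_i-x^k_i}\le\eta\,\tilde x^k_i
\qquad\text{for all }k\le N\text{ and all }i.
\end{equation}

\smallskip
\emph{A potential.} For each of the $n$ positions, let $z^k$ be the
vector $v(\lambda)$ if $v_k>0$, and the vector $v$ otherwise. Define
\[
w_k=z^k_k,\qquad u_k=w_k-\epsilon(1-w_k^2).
\]
Then $v_k-2\epsilon\le u_k\le1$. Moreover, $u_k\le0$ if $v_k\le0$, and
$u_k$ equals the reward at the two absorbing positions.

Fix $k\le N$ and an action $j$ of Player~II, and let $l$ be the random
next position. Write $\E$ and $\tE$ for expectation when Player~I uses
$x^k$ and $\tilde x^k$, respectively. We claim that
\begin{equation}\label{eq-drift}
\tE[u_l]\ge u_k,\qquad\text{with strict inequality if }k\in S.
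\end{equation}
Let $Y=w_l-w_k$ and $Z=z^k_l-z^k_k$, and let $J$ be the indicator of
$v_l\ne v_k$. If $J=0$, then $z^l=z^k$, so $Y=Z$. If $J=1$, then
$\abs{Y-Z}=\abs{z^l_l-z^k_l}\le\delta$ and
$\abs{Y}\ge2\gamma-2\delta\ge\gamma$, so $\epsilon Y^2\ge4\delta$. With
$\sigma=1+2\epsilon w_k\in[\frac12,\frac32]$, we get in both cases
\begin{equation}\label{eq-convex}
u_l-u_k=\sigma Y+\epsilon Y^2\ge\sigma(Z+\delta J).
\end{equation}
Also, \eqref{eq-round} gives $\tE Z\ge\E Z-\eta\,\tE\abs{Z}$.
\begin{itemize}
\item If $k\notin S$, then $\E Z\ge0$ by optimality of $x^k$, and
$\abs{Z}\le2J$. Hence $\tE[Z+\delta J]\ge(\delta-2\eta)\tE J\ge0$.
\item If $k\in S$, then $(1-\lambda)\E[v_l(\lambda)]\ge v_k(\lambda)$ by
optimality of $x^k$, and $v_k(\lambda)\ge\gamma$. Hence
$\E Z\ge\lambda\gamma$. As $\abs{Z}\le2$, we get
$\tE Z\ge\lambda\gamma-2\eta>0$.
\end{itemize}
Together with \eqref{eq-convex}, this proves \eqref{eq-drift}.

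\smallskip
\emph{The guarantee.} Let $\tilde x$ meet any strategy of Player~II, and
let $k_t$ be the position in round $t$. There are finitely many pairs
$(k,j)$, so \eqref{eq-drift} gives a constant $\kappa>0$ with
\[
\tE[u_{k_{t+1}}]\ge\tE[u_{k_t}]+\kappa\Pr[k_t\in S]
\qquad\text{for all }t.
\]
Since $u$ is bounded, $\Pr[k_t\in S]\to0$. The reward in round $t$ is at
least $u_{k_t}$ if $k_t\notin S$, and at least $u_{k_t}-1$ otherwise. Its
expectation is thus at least $u_{k_1}-\Pr[k_t\in S]$. On every play the
rewards are eventually constant and equal to the payoff. By bounded
convergence, the expected payoff is at least
$u_{k_1}\ge v_{k_1}-2\epsilon$.
\end{proof}

\section{Degree and convergence bounds for Stochastic Games}
\label{sec-bounds}

It remains to prove Theorem~\ref{thm-bounds}. We need one lemma that
produces polynomial relations and one that preserves them in a limit.

\subsection{Algebraic dependence}

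\begin{definition}
A point $y\in\RR^s$ is \emph{$(D,H)$-dependent} if it is a zero of a
nonzero integer polynomial that has degree at most $D$ in each variable
and length at most $H$.
\end{definition}

\begin{lemma}\label{lem-count}
Fix $s\ge1$. For each integer $L\ge1$ there are integers $D,H$, with $D$
and $\log H$ bounded by polynomials in $L$, such that the following
holds. Let $f_i=g_i/h_i$ for $0\le i\le s$, where $g_i,h_i$ are integer
polynomials in $s$ variables, of degree at most $L$ and length at most
$2^L$. If all $f_i$ are defined at $y\in\RR^s$, then
$(f_0(y),\dots,f_s(y))$ is $(D,H)$-dependent.
\end{lemma}
\begin{proof}
Put $R=(s+1)L$, $D=R^s$ and $M=(D+1)^{s+1}$. Consider the $M$ polynomials
\[
P_e=\prod_{i=0}^s g_i^{e_i}h_i^{D-e_i},\qquad e\in\{0,\dots,D\}^{s+1}.
\]
Each has degree at most $RD$ and length at most $2^{RD}$. Together they
involve at most
\[
(RD+1)^s\le R^s(D+1)^s<M
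\]
monomials. So $\sum_e q_eP_e=0$ is a homogeneous linear system in the
$q_e$ with more unknowns than equations. By Cramer's rule it has a
nonzero integer solution with $\abs{q_e}\le M!\,2^{RDM}$. Evaluating at
$y$ and dividing by $\prod_ih_i(y)^D$ gives
$\sum_eq_e\prod_if_i(y)^{e_i}=0$. Take $H=M\cdot M!\,2^{RDM}$.
\end{proof}

\begin{lemma}\label{lem-limit}
Suppose that a sequence of $(D,H)$-dependent points
$(y_i,t_i)\in\RR^s\times\RR$, with all $t_i\ne0$, converges to $(y,0)$.
Then $y$ is $(D,H)$-dependent.
\end{lemma}
\begin{proof}
Only finitely many polynomials obey the bounds, so one nonzero such $Q$
vanishes along a subsequence. Divide $Q$ by the highest power of its last
variable that divides it. As $t_i\ne0$, it still vanishes along the
subsequence. Now $Q(\cdot,0)$ is a nonzero polynomial that obeys the same
bounds, and $Q(y,0)=0$ by continuity.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-bounds}}

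\begin{proof}[Proof of (i)]
Let $U$ be the set of $(\lambda,r)\in(0,1)\times\RR^n$ such that $f$ is
defined at $v(\lambda,r)$. It is open, since $v(\lambda,r)$ is
continuous. Take $(\lambda,r)\in U$ and put $u=v(\lambda,r)$. Then
\[
r_k=u_k-\val A^k_\lambda(u)\qquad\text{for }k=1,\dots,n.
\]
By Lemma~\ref{lem-cramer}, the $n+2$ numbers $f(u),\lambda,r_1,\dots,r_n$
are the values of short fractions at the point
$(\lambda,u)\in\RR^{n+1}$, with size bounds independent of that point.
Lemma~\ref{lem-count} thus gives a single pair $D,H$, with $D$ and
$\log H$ polynomially bounded, for which the case $q=n$ of the following
statement holds.
\begin{quote}
$(*_q)$\quad If $(\lambda,r)\in U$ and $r_k=0$ for all $k>q$, then the
point $\bigl(f(v(\lambda,r)),\lambda,r_1,\dots,r_q\bigr)$ is
$(D,H)$-dependent.
\end{quote}
To pass from $(*_q)$ to $(*_{q-1})$, let $r_q$ tend to $0$ through
nonzero values, which is possible because $U$ is open, and apply
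Lemma~\ref{lem-limit}. We arrive at $(*_0)$: the point
$(f(v(\lambda)),\lambda)$ is $(D,H)$-dependent whenever $0<\lambda<1$ and
$f$ is defined at $v(\lambda)$.

By Theorem~\ref{thm-mn}, $f$ is defined at $v(\lambda)$ for all small
$\lambda$, and $f(v(\lambda))\to f(v)$. One more application of
Lemma~\ref{lem-limit} shows that $f(v)\in\RR^1$ is $(D,H)$-dependent.
Hence it is a short number.
\end{proof}

\begin{proof}[Proof of (ii)]
Take $f(u)=u_k$ above; the same $D,H$ serve for all $k$. Let $K$ be an
integer with $2^K>H$. We claim that for $0<\lambda\le2^{-K(D+1)}$ the
number $z=v_k(\lambda)$ is never an odd multiple of $2^{-K}$.

Suppose it is. By $(*_0)$, we have $Q(z,\lambda)=0$ for some nonzero $Q$
obeying the bounds $D,H$. As in Lemma~\ref{lem-limit}, we may assume that
$Q(\cdot,0)$ is nonzero. Its leading coefficient is not divisible by
$2^K$, so $Q(z,0)\ne0$ by the rational root theorem. Since $2^{KD}Q(z,0)$
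is an integer and $\abs{z}\le1$, we reach the contradiction
\[
2^{-KD}\le\abs{Q(z,0)}=\abs{Q(z,0)-Q(z,\lambda)}\le H\lambda<2^{-KD}.
\]

By the intermediate value theorem, $v_k(\lambda)$ therefore stays between
two consecutive odd multiples of $2^{-K}$ throughout
$0<\lambda\le2^{-K(D+1)}$. On this range it is within $2^{1-K}$ of its
limit $v_k$. Finally, put $K_0=\lceil\log_2H\rceil+2$ and $c=K_0(D+1)$.
For a given $d\ge1$, the choice $K=K_0d$ satisfies $2^K>H$,
$K(D+1)=cd$ and $2^{1-K}\le2^{-d}$, as required.
\end{proof}

\end{document}
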